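# Similitudes and depth zero L-packets: a short proof of Tam's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lust and Stevens computed the Langlands parameter of a depth zero supercuspidal representation of a classical group up to unramified twists of its constituents. Tam determined the twists for "typically almost symmetric" representations. We give a short proof of his theorem. Such a representation is invariant, up to the determinant character, under a similitude whose multiplier is a uniformizer. One change of variables in the standard intertwining integral then determines every twist.

## 1. The theorem

Let $F/F_0$ be a trivial or unramified quadratic extension of non-archimedean local fields of odd residual characteristic, with conjugation $x\mapsto\bar x$. Let $\mathfrak o$ be the ring of integers of $F$ and $\mathbb F_q$ its residue field. Fix a uniformizer $\varpi$ of $F_0$. When $F\ne F_0$, "self-dual" means conjugate-self-dual.

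### The groups

Let $U\neq0$ be a symplectic or even-dimensional quadratic space (if $F=F_0$), or a hermitian space (if $F\ne F_0$), containing a self-dual lattice $\Lambda$. Let $\mathsf G$ be the full isometry group of $\Lambda/\varpi\Lambda$. As in [T], we exclude the split $\mathrm O(2)$. Put

$$V=U\oplus U,\qquad \langle (x,y),(x',y')\rangle=\langle x,x'\rangle+\varpi\langle y,y'\rangle .$$

The full isometry group $G$ of $V$ is $\mathrm{Sp}(4n)$, $\mathrm O(4n)$ or $\mathrm U(2n)$, and need not be quasi-split. Write $G^\circ$ for its identity component. The stabilizer of $\Lambda\oplus\Lambda$ is

$$J=G\cap\left\{\begin{pmatrix}x_{11}&\varpi x_{12}\\ x_{21}&x_{22}\end{pmatrix}:x_{ij}\in\operatorname{End}(\Lambda)\right\}.$$

Reduction of $(x_{11},x_{22})$ maps $J$ onto $\mathsf G\times\mathsf G$. For irreducible cuspidal representations $\rho_y,\rho_z$ of $\mathsf G$, the representation

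$$\pi(\rho_y,\rho_z)=\operatorname{c-Ind}_J^G(\rho_y\boxtimes\rho_z)$$

is irreducible and supercuspidal ([MP, §6], together with $G=JG^\circ$).

This is the general case of a vertex with isometric residual spaces, since a self-dual lattice is determined by its reduction. As in [LS, §2], the second residual form is normalized by dividing by $\varpi$. This fixes the identification of the two finite groups up to inner automorphism, which is implicit in [T].

### Cuspidal representations of $\mathsf G$

We recall Lusztig's classification ([L]; see [LS, §7]). Let $P$ run over the self-dual monic irreducible polynomials in $\mathbb F_q[X]$. The semisimple class in the dual group attached to a cuspidal representation of $\mathsf G$ has characteristic polynomial $\prod_P P^{e_P}$. The exponents $e_P$ are given by integers $m_P\ge0$ as follows, and the last column defines numbers $r_P$.

| Case | $e_P$ | $r_P$ |
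|---|---|---|
| unitary, or $P\ne X\pm1$ | $m_P(m_P+1)/2$ | $m_P+\frac12$ |
| symplectic, $P=X-1$ | $2m_P(m_P+1)+1$ | $2m_P+1$ |
| symplectic, $P=X+1$; orthogonal, $P=X\pm1$ | $2m_P^2$ | $2m_P$ |

The total degree is $\dim U+1$ in the symplectic case and $\dim U$ otherwise. For symplectic and unitary groups, every family $\mathbf m=(m_P)$ of the right total degree occurs.

Write $m_\pm=m_{X\mp1}$, and let $\mathcal C(\mathbf m)$ be the set of cuspidal representations with invariants $\mathbf m$. If it is non-empty, it has $2^t$ elements, indexed by $t$ signs:

- In the unitary case there is no sign.
- In the symplectic case there is a sign $\epsilon_-$ if $m_-\ne0$.
- In the orthogonal case there is a sign $\epsilon_+$ if $m_+\neq0$, and a sign $\epsilon_-$ if $m_-\ne0$.

The definition of the signs, which follows Waldspurger, is recalled in §4.3. The representation $\pi(\rho_y,\rho_z)$ is *typically almost symmetric* if $\rho_y$ and $\rho_z$ lie in the same set $\mathcal C(\mathbf m)$.

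### Parameters

A polynomial $P$ of degree $d$ gives a cuspidal representation of $\mathrm{GL}_d(\mathbb F_q)$. Inflate it to $\mathrm{GL}_d(\mathfrak o)$, let $\varpi$ act by $\pm1$, and induce compactly. This gives the two self-dual supercuspidal representations $\tau_P^\pm$ of $\mathrm{GL}_d(F)$ attached to $P$. If $F=F_0$, then $d$ is $1$ or even. If $F\ne F_0$, then $d$ is odd.

Write $\omega_\tau$ for the central character of $\tau$ and $\varphi(\tau)$ for its parameter, and put $\varphi_P=\varphi(\tau_P^+)$. When $F=F_0$, the four characters of $F^\times$ of order at most two are

$$1=\tau^+_{X-1},\qquad \omega_0=\tau^-_{X-1},\qquad \omega_1=\tau^+_{X+1},\qquad \omega_2=\tau^-_{X+1}.$$

Let $\mathrm{St}[a]$ be the $a$-dimensional irreducible representation of $\mathrm{SL}_2(\mathbb C)$, taken to be zero for $a\le0$. Put $\mathrm{St}[[a]]=\mathrm{St}[a]\oplus\mathrm{St}[a-2]\oplus\cdots$.

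**Theorem 1** (Tam [T, Theorem 1.1]). *Let $\rho_y,\rho_z\in\mathcal C(\mathbf m)$, and let $\varphi_\pi$ be the parameter of $\pi=\pi(\rho_y,\rho_z)$.*

**(a)** *If $G$ is symplectic or orthogonal, then*

$$\varphi_\pi=\eta_+\otimes\mathrm{St}[[a]]\ \oplus\ \eta_-\otimes\mathrm{St}[[4m_--1]]\ \oplus\bigoplus_{P\ne X\pm1}\varphi_P\otimes\mathrm{St}[[2m_P]],\tag{1}$$

*with the following values.*

- *For symplectic $G$, $a=4m_++1$ and $\eta_+=1$.*
- *For orthogonal $G$, $a=4m_+-1$, and $\eta_+$ is $1$ or $\omega_0$ according as the signs $\epsilon_+$ of $\rho_y,\rho_z$ agree or differ.*
- *In both cases, $\eta_-$ is $\omega_1$ or $\omega_2$ according as the signs $\epsilon_-$ agree or differ.*

*When one of these signs is undefined, the corresponding summand is zero.*

**(b)** *If $G$ is unitary, then $\varphi_\pi=\bigoplus_P\varphi_P\otimes\mathrm{St}[[2m_P]]$, and $\pi$ is the only supercuspidal representation in its packet.*

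**(c)** *The parameter $\varphi_P$ is symplectic if $\deg P$ is even. If $\deg P$ is odd, it is orthogonal (conjugate-orthogonal when $F\neq F_0$).*

Part (a) comprises the six rows of Tam's two tables.

### Previous work and what is new

Lust and Stevens [LS] computed the reducibility points attached to $\tau_P^+$ and $\tau_P^-$ as an unordered pair. They observed that knowing the parities of parameters for $\mathrm{GL}_d$ would order the pair, except for the quadratic characters. Ordering the pair is the difficulty in Theorem 1.

The only previous proof I know is Tam's. It proceeds as follows.

1. It expresses the quadratic relations in the Hecke algebra of a cover through character sums.
2. It proves a non-vanishing statement using the twisted Deligne–Lusztig character formula.
3. It determines the conjugacy classes occurring in the sums.
4. It uses the number of supercuspidal representations in a packet to complete the tables.

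We replace all four steps by Lemma 2 and conjugation by the matrix $\left(\begin{smallmatrix}0&\varpi\\1&0\end{smallmatrix}\right)$. One argument treats all three groups, all polynomials and all rows. Packet cardinalities are needed only for the word "only" in (b). No result of [T] is used, nor is the explicit correspondence for $\mathrm{GL}_d$.

The principle that invariance under similitudes constrains reducibility is not new. For $\mathrm{Sp}(4)$ it appears in Sally and Tadić [ST]. Its counterpart for parameters is the action of the adjoint group on packets described in [GGP, §9]. We prove the form we need directly, including a determinant twist. The new observation is that typical almost symmetry gives such an invariance, and that this invariance alone removes the ambiguity.

## 2. Quoted results

Let $\kappa=-1$ if $V$ is symplectic and $\kappa=1$ otherwise. Give $W=F^d\oplus V\oplus F^d$ the form

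$$\langle(x,v,y),(x',v',y')\rangle={}^t\bar x\,y'+\langle v,v'\rangle+\kappa\,{}^t\bar y\,x'.$$

Let $G_W$ be its full isometry group. Let $Q$ be the stabilizer of the first copy of $F^d$, with unipotent radical $N$. Its Levi factor consists of the elements

$$[a,b]=\operatorname{diag}(a,b,a^*),\qquad a\in\mathrm{GL}_d(F),\quad b\in G,\quad a^*={}^t\bar a^{-1}.$$

We write $\rtimes$ for normalized induction from $Q$ to $G_W$, and also from $Q\cap G_W^\circ$ to $G_W^\circ$.

The following three results are also inputs to [T].

**(A) Uniqueness of the reducibility point** (Silberger [S]; see [LS, Theorem 4.1, Remark 4.2]). Let $\pi$ be a supercuspidal representation of $G$, and let $\pi^\circ$ be a constituent of $\pi|_{G^\circ}$. Let $\tau$ be a self-dual supercuspidal representation of $\mathrm{GL}_d(F)$. Then $\tau|\det|^s\rtimes\pi^\circ$ is reducible for at most one real $s\ge0$. Call it $s_\pi(\tau)$, and put $s_\pi(\tau)=0$ if there is none. There is none if $d$ is odd and $\pi|_{G^\circ}$ is reducible.

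**(B) The unordered pair** (Lust–Stevens [LS, §§5–8]). Let $\pi=\pi(\rho_y,\rho_z)$, and let $r_P^y,r_P^z$ be the numbers attached in §1 to $\rho_y,\rho_z$. Then

$$\{s_\pi(\tau_P^+),\,s_\pi(\tau_P^-)\}=\left\{\tfrac12(r_P^y+r_P^z),\ \tfrac12|r_P^y-r_P^z|\right\}.$$

For $\rho_y,\rho_z\in\mathcal C(\mathbf m)$ this pair is $\{r_P,0\}$. The result does not say which twist has which value.

**(C) Parameters and reducibility** (Mœglin [M1, M2], with [A, Mok, MR]; see also [X]). For supercuspidal $\pi$,

$$\varphi_\pi=\bigoplus_\tau\varphi(\tau)\otimes\mathrm{St}[[2s_\pi(\tau)-1]],$$

where $\tau$ runs over the self-dual supercuspidal representations of all $\mathrm{GL}_d(F)$. This parameter has dimension $\dim V+1$ for symplectic $G$, and $\dim V$ otherwise. It is orthogonal if $F=F_0$, and conjugate-symplectic for $\mathrm U(2n)$. In the unitary case its packet, taken over both pure inner forms, has $2^k$ supercuspidal members. Here $k$ is the number of $\tau$ for which $2s_\pi(\tau)-1$ is positive and odd.

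The references for (C) concern characteristic zero. In positive characteristic, (C) is understood as part of the local Langlands correspondence presupposed by Theorem 1. Our determination of the reducibility points does not use (C) and holds in either characteristic.

## 3. The similitude lemma

Throughout, $j\in\{0,1\}$, and $j=0$ unless $G$ is orthogonal. In this section there is no assumption on depth.

**Lemma 2.** *Let $\pi$ be an irreducible representation of $G$. Let $g$ be a similitude of $V$, with multiplier $\lambda\in F_0^\times$, such that*

$$\pi\circ\operatorname{Ad}(g)\cong\pi\otimes{\det}^j.\tag{2}$$

*Let $\tau$ be an irreducible self-dual representation of $\mathrm{GL}_d(F)$. If $\tau\rtimes\pi$ is irreducible, then $\omega_\tau(\lambda)=(-1)^{jd}$.*

*Proof.* Choose invertible operators $A$ and $B$ on the spaces of $\tau$ and $\pi$ with

$$A\,\tau(a^*)=\tau(a)A,\qquad B\,\pi(gbg^{-1})=\det(b)^j\,\pi(b)B.$$

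They act on $\tau\otimes\pi$ and commute with each other. Since $\lambda^*=\lambda^{-1}$, the first identity gives $\omega_\tau(\lambda)=\pm1$.

Realize $I(s)=\tau|\det|^s\rtimes\pi$ on the smooth functions on $G_W$ satisfying

$$f([a,b]nx)=\delta_Q([a,b])^{1/2}\,|\det a|^s\,(\tau(a)\otimes\pi(b))f(x).$$

Define an isometry $w$ of $W$, and a similitude $\gamma$ of $W$ with multiplier $\lambda$, by

$$w(x,v,y)=(\kappa y,v,x),\qquad \gamma(x,v,y)=(\lambda x,gv,y).$$

Then $\gamma$ normalizes $N$, we have $\det(w)^j=(-1)^{jd}$, and

$$w[a,b]w^{-1}=[a^*,b],\qquad \gamma[a,b]\gamma^{-1}=[a,gbg^{-1}],\qquad \gamma w\gamma^{-1}=[\lambda,1]\,w.\tag{3}$$

Consider the operators

$$M(s)f(x)=A\int_Nf(wnx)\,dn,\qquad \Theta f(x)=\det(x)^j\,Bf(\gamma x\gamma^{-1}).$$

By the second identity in (3), $\Theta$ is a linear bijection of each $I(s)$. It sends holomorphic families $f_s\in I(s)$ to holomorphic families.

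By the first identity, $M(s)$ is the standard intertwining operator $I(s)\to I(-s)$. It converges for $\operatorname{Re}s$ large, is not identically zero, and is rational in $q^{-s}$ [W1, §IV.1]. For orthogonal groups these facts follow from the connected case. Indeed, the integral is the usual one over $wNw^{-1}$, evaluated at $wx$, and restriction of functions identifies $I(s)$ with $\tau|\det|^s\rtimes(\pi|_{G^\circ})$.

For $\operatorname{Re}s$ large, the third identity in (3) gives

$$
\begin{aligned}
M(s)\Theta f(x)&=(-1)^{jd}\det(x)^j\,AB\int_N f\big([\lambda,1]\,w\cdot\gamma n\gamma^{-1}\cdot\gamma x\gamma^{-1}\big)\,dn\\
&=c\,(-1)^{jd}\,\omega_\tau(\lambda)\,|\lambda|^{ds}\;\Theta M(s)f(x).
\end{aligned}\tag{4}
$$

Here $c>0$ is the product of $\delta_Q([\lambda,1])^{1/2}$ and the Jacobian of the change of variables in $N$. By meromorphic continuation, (4) holds for all $s$.

Let $R\neq0$ be the leading Laurent coefficient of $M(s)$ at $s=0$. It is a $G_W$-endomorphism of $I(0)$. Comparing leading coefficients in (4) gives

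$$R\,\Theta=c\,(-1)^{jd}\,\omega_\tau(\lambda)\,\Theta R .$$

If $I(0)$ is irreducible, then $R$ is a non-zero scalar by Schur's lemma. The sign $(-1)^{jd}\omega_\tau(\lambda)$ then equals $1/c>0$, so it is $1$. ∎

**Corollary 3.** *Let $\pi$ be supercuspidal and satisfy (2). Let $\tau$ be a self-dual supercuspidal representation of $\mathrm{GL}_d(F)$ with $s_\pi(\tau)>0$. Then $\omega_\tau(\lambda)=(-1)^{jd}$.*

*Proof.* It suffices to show that $\tau\rtimes\pi$ is irreducible. If $\pi|_{G^\circ}$ is irreducible, this follows at once from (A).

Otherwise $\pi|_{G^\circ}=\pi_1\oplus\pi_2$ with $\pi_1\not\cong\pi_2$. By (A), $d$ is even and both $\tau\rtimes\pi_i$ are irreducible. The element $w$ then lies in $G_W^\circ$. It represents the non-trivial element of the Weyl group of the Levi factor, and it centralizes $G^\circ$. Hence $\tau\rtimes\pi_1$ and $\tau\rtimes\pi_2$ have different cuspidal supports and are not isomorphic. They are the two summands of $(\tau\rtimes\pi)|_{G_W^\circ}$, and $G_W$ interchanges them. So $\tau\rtimes\pi$ is irreducible. ∎

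## 4. Proof of Theorem 1

### 4.1. One formula for all cases

Let $h$ be a similitude of $U$ with $h\Lambda=\Lambda$. Its multiplier $u$ is a unit of $F_0$. For a representation $\rho$ of $\mathsf G$, put $\rho^h=\rho\circ\operatorname{Ad}(h)$. Since $u^{-1}h^2$ is an isometry of $\Lambda$, we have $(\rho^h)^h\cong\rho$.

Both $\rho\mapsto\rho\otimes\det^j$ and $\rho\mapsto\rho^h$ preserve $\mathcal C(\mathbf m)$. The first does not change the restriction to the identity component. The second is conjugation by the isometry $u^{-1/2}h$ over $\overline{\mathbb F}_q$. It therefore preserves the geometric conjugacy class, under the full isometry group, of a Deligne–Lusztig pair, and hence its characteristic polynomial.

**Proposition 4.** *Let $\rho_y\in\mathcal C(\mathbf m)$, let $\rho_z=\rho_y^h\otimes\det^j$, and let $\pi=\pi(\rho_y,\rho_z)$. For each $P$, let $\tau_P$ be the unique member of $\{\tau_P^+,\tau_P^-\}$ with*

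$$\omega_{\tau_P}(u\varpi)=(-1)^{j\deg P}.\tag{5}$$

*Then $s_\pi$ takes the value $r_P$ on $\tau_P$ and $0$ on the other member. Moreover,*

$$\varphi_\pi=\bigoplus_P\varphi(\tau_P)\otimes\mathrm{St}[[2r_P-1]].\tag{6}$$

*Proof.* The central characters of $\tau_P^+$ and $\tau_P^-$ take opposite values $\pm1$ at $u\varpi$, so $\tau_P$ is well defined.

Define $g(x,y)=(\varpi hy,hx)$ on $V$. Then

$$\langle g(x,y),g(x',y')\rangle=u\varpi^2\langle y,y'\rangle+u\varpi\langle x,x'\rangle,$$

so $g$ is a similitude with multiplier $u\varpi$. We have

$$\begin{pmatrix}0&\varpi\\1&0\end{pmatrix}\begin{pmatrix}x_{11}&\varpi x_{12}\\x_{21}&x_{22}\end{pmatrix}\begin{pmatrix}0&\varpi\\1&0\end{pmatrix}^{-1}=\begin{pmatrix}x_{22}&\varpi x_{21}\\x_{12}&x_{11}\end{pmatrix}.$$

Thus $g$ normalizes $J$. On $\mathsf G\times\mathsf G$ it interchanges the factors and conjugates each by $h$. Consequently

$$\pi\circ\operatorname{Ad}(g)\cong\pi(\rho_z^h,\rho_y^h)\cong\pi(\rho_y\otimes{\det}^j,\ \rho_z\otimes{\det}^j)\cong\pi\otimes{\det}^j.$$

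The last step uses the congruence $\det x\equiv\det x_{11}\det x_{22}\pmod\varpi$ for $x\in J$.

By (B), the two values of $s_\pi$ on $\tau_P^\pm$ are $r_P$ and $0$. If $r_P=0$, there is nothing to decide. If $r_P>0$, Corollary 3 shows that the member with value $r_P$ satisfies (5). This proves the first assertion.

By (C), the right side of (6) is a direct summand of $\varphi_\pi$. Now $\dim\mathrm{St}[[2r_P-1]]=\lfloor r_P^2\rfloor$. By the table in §1 this equals $2e_P$, except for $P=X-1$ in the symplectic case, where it equals $2e_P-1$. The summand therefore has dimension $2\dim U+1$ in the symplectic case and $2\dim U$ otherwise. So it is all of $\varphi_\pi$. ∎

### 4.2. The symplectic and orthogonal tables

Let $F=F_0$, and let $\zeta$ be a non-square unit. Since $\dim U$ is even, scaling the form by $\zeta$ does not change the isometry class of $\Lambda/\varpi\Lambda$, nor therefore that of $\Lambda$. So $\Lambda$ has a similitude $h$ with multiplier $\zeta$. We apply Proposition 4 to this $h$ and to the identity.

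Suppose that $P$ has degree $d>1$, so that $d$ is even. The character $\theta$ of $\mathbb F_{q^d}^\times$ attached to $P$ satisfies $\theta^{1+q^{d/2}}=1$. By surjectivity of the norm, it is trivial on $\mathbb F_{q^{d/2}}^\times$, and hence on $\mathbb F_q^\times$. The central characters of $\tau_P^\pm$ are thus trivial on units, and (5) gives $\tau_P=\tau_P^+$ for all $u$ and $j$.

So (6) has the form (1), with $\eta_+=\tau_{X-1}$ and $\eta_-=\tau_{X+1}$. Condition (5) reads $\eta_\pm(u\varpi)=(-1)^j$, which gives the following table. The last two rows occur only for orthogonal groups.

| $\rho_z$ | $(u,j)$ | $\eta_+$ | $\eta_-$ |
|---|---|---|---|
| $\rho_y$ | $(1,0)$ | $1$ | $\omega_1$ |
| $\rho_y^h$ | $(\zeta,0)$ | $1$ | $\omega_2$ |
| $\rho_y\otimes\det$ | $(1,1)$ | $\omega_0$ | $\omega_2$ |
| $\rho_y^h\otimes\det$ | $(\zeta,1)$ | $\omega_0$ | $\omega_1$ |

For fixed $\rho_y$, the rows produce $2^t$ distinct parameters, so they contain at least $2^t$ distinct representations $\rho_z$. Since $|\mathcal C(\mathbf m)|=2^t$, the table covers every typically almost symmetric representation.

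### 4.3. Translation into signs

The table is exactly statement (a), once we know the following rule:

$$\rho\mapsto\rho^h\ \text{ changes }\epsilon_-\text{ only};\qquad \rho\mapsto\rho\otimes\det\ \text{ changes both signs (orthogonal case).}\tag{7}$$

We check this from the definition of the signs, as is also done in [T, §2.3]. We may assume $t>0$.

If $m_P=0$ for all $P\ne X\pm1$, the signs are those of Waldspurger's parametrization, and (7) is part of [W2, Proposition 4.3].

In general the signs are transported from that case by Lusztig induction [L, §7]. One writes $\Lambda/\varpi\Lambda$ as an orthogonal sum of a space $\mathsf V_0$ and spaces $\mathsf V_P$ for $d=\deg P>1$. Each $\mathsf V_P$ comes from a hermitian space over $\mathbb F_{q^d}/\mathbb F_{q^{d/2}}$. Put

$$\mathsf L=\operatorname{Isom}(\mathsf V_0)\times\prod_P\mathrm U(\mathsf V_P).$$

The member of $\mathcal C(\mathbf m)$ with given signs is $\pm R_{\mathsf L}^{\mathsf G}(\rho_0\boxtimes\sigma)$. Here $\rho_0$ is Waldspurger's representation with those signs, and $\sigma$ does not depend on the signs.

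Two similitudes with the same multiplier differ by an isometry. We may therefore assume that the reduction of $h$ preserves $\mathsf V_0$ and acts on each $\mathsf V_P$ by a scalar in $\mathbb F_{q^d}$ whose norm to $\mathbb F_{q^{d/2}}$ is $\zeta \bmod \varpi$. It then centralizes the unitary factors and normalizes the parabolic subgroup defining $R_{\mathsf L}^{\mathsf G}$. Hence

$$R_{\mathsf L}^{\mathsf G}(\rho_0\boxtimes\sigma)^h=R_{\mathsf L}^{\mathsf G}(\rho_0^h\boxtimes\sigma).$$

Lusztig induction also commutes with twisting by $\det$, a character of the component group that is trivial on the unitary factors. So (7) holds in general, and (a) is proved.

### 4.4. Parts (b) and (c)

In the unitary case $\mathcal C(\mathbf m)$ has one element, so $\rho_y=\rho_z$. Proposition 4 with $h=1$ and $j=0$ gives

$$\varphi_\pi=\bigoplus_P\varphi_P\otimes\mathrm{St}[[2m_P]].$$

All the integers $2m_P$ are even, so $k=0$ in (C), and the packet has exactly one supercuspidal member. This proves (b).

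For (c), let $d=\deg P$. If $F=F_0$ and $d=1$, then $\varphi_P$ is $1$ or $\omega_1$, which is orthogonal.

In the other cases take $\dim U=d$, with $U$ symplectic if $F=F_0$ and hermitian if $F\ne F_0$. Take $\rho_y=\rho_z$ with $m_P=1$ and all other invariants zero. By (a) and (b),

$$\varphi_\pi=\begin{cases}1\oplus(\varphi_P\otimes\mathrm{St}[2])&\text{if }F=F_0\quad(d\text{ even}),\\ \varphi_P\otimes\mathrm{St}[2]&\text{if }F\ne F_0\quad(d\text{ odd}).\end{cases}$$

By (C), the irreducible summand $\varphi_P\otimes\mathrm{St}[2]$ is orthogonal in the first case and conjugate-symplectic in the second. Since $\mathrm{St}[2]$ is symplectic, $\varphi_P$ is symplectic in the first case and conjugate-orthogonal in the second. This proves (c).

Finally, for even $d$ the other twist $\varphi(\tau_P^-)$ has determinant $\omega_0\neq1$, so it is not symplectic. Thus $\varphi_P$ is the unique symplectic parameter attached to $P$, which is how it is described in Tam's tables. ∎
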